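\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\WA}{\mathbb A}
\newcommand{\WE}{\mathbb E}
\newcommand{\SSS}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

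\begin{document}

\title[Operators with polynomial coefficients]{Operators with polynomial coefficients: Global regularity, Gelfand-Shilov spaces, and undecidability of hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of characterising the linear differential operators with polynomial coefficients that are globally regular, hypoelliptic, or locally solvable. In one variable we give a necessary and sufficient condition for the global regularity of an arbitrary system. It can be checked by an algorithm, and it is equivalent to Gelfand-Shilov regularity of large index. In two variables this equivalence fails and no effective criterion exists: global regularity is undecidable for first order systems with affine integer coefficients. For scalar operators it is undecidable in three variables. We then pass to the local theory and prove that hypoellipticity and local solvability are undecidable for scalar operators with polynomial coefficients in four variables. For hypoellipticity this holds even among formally self-adjoint operators whose principal part is a power of the Grushin operator.
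\end{abstract}
\maketitle

\section{Introduction}

A basic task of the linear theory is to recognise from the symbol of an operator whether its solutions are regular. For constant coefficients H\"ormander \cite{H1} settled this by an algebraic condition, which also forces Gevrey regularity. For polynomial coefficients there is a global form of the question as well. An operator $L$ is \emph{globally regular} if $u\in\SSS'$ and $Lu\in\SSS$ imply $u\in\SSS$. Shubin's calculus gives sufficient conditions for this \cite{NR1,Sh}. Pilipovi\'c, Prangoski and Vindas \cite{PPV} carried such conditions over to entire functions of elliptic Shubin operators, for which they obtain regularity in Gelfand-Shilov spaces.

This article has two goals. The first is to determine when a necessary and sufficient condition for global regularity exists, and whether Gelfand-Shilov regularity always accompanies it, as it does in the elliptic theory. The second is to answer the corresponding question about criteria for hypoellipticity and for local solvability.

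The characterisation of globally regular operators with polynomial coefficients is posed, for instance, in \cite{NR2}. Nicola and Rodino solve it there for scalar operators in one variable under a separation condition on the roots of the symbol. Buzano and Oliaro \cite{BO} treat second order operators, and \cite{GPR} shows that Diophantine conditions enter in several variables. In Section \ref{sec3} we give a criterion for every system in one variable, with no side condition (Theorem \ref{th1}). It follows from classical asymptotic integration once a change of symplectic coordinates, as in \cite{NR2}, has removed the finite singular points. It is decidable and it implies Gelfand-Shilov regularity.

Both conclusions are false in two variables. The operator
$$x\partial_x+\partial_y+y^2$$
is globally regular, but it is regular in no Gelfand-Shilov space (Example \ref{ex}). More importantly, we prove in Section \ref{sec4} that no algorithm decides, given square integer matrices $A_0,\dots,A_4$, whether
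\begin{equation}\label{pencil}
A_0+A_1x_1+A_2x_2+A_3\partial_{x_1}+A_4\partial_{x_2}
\end{equation}
is globally regular (Theorem \ref{th2}). So for systems the problem is decidable exactly in dimension one. For scalar operators it is undecidable from dimension three on.

Section \ref{sec5} deals with the local problems. Local solvability is understood for operators of principal type \cite{De}. For symplectic multiple characteristics, hypoellipticity has been reduced in many cases to the invertibility of model operators \cite{Bo,Gr,PaPa}. We prove that no algorithm decides the hypoellipticity of the scalar operators
\begin{equation}\label{grushin}
(-\Delta_x-|x|^2\partial_t^2)^M+\text{lower order terms},\qquad (x,t)\in\RR^3\times\RR,
\end{equation}
with polynomial coefficients, and that local solvability on $\RR^4$ is undecidable too (Theorem \ref{th3}). By the Tarski-Seidenberg theorem, this rules out every criterion that amounts to a computable semialgebraic condition on the coefficients, however many derivatives of the symbol, Poisson brackets and real quantifiers it involves.

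The closest earlier result known to us is due to Denef and Lipshitz \cite{DL}. They deduce from Hilbert's tenth problem that the existence of formal power series solutions is undecidable. Their device gives the global result at once in ten variables (Remark \ref{h10}), but not in two or three. Undecidability also occurs for spectral gaps of spin systems \cite{CPW}. We know of no earlier such result for hypoellipticity or local solvability with polynomial coefficients. Our construction uses Conway's iterations \cite{C1,C2} and the linearisation of rational expressions by matrices \cite{Co,Hi}; linear equations were attached to the Collatz map in \cite{BM}. The new point is that every affine map between arithmetic progressions, acting on Hermite indices, can be obtained by solving a differential system in two variables. We do not settle the global problem for scalar operators in two variables, nor the local problems in two and three variables.

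\section{Preliminaries}

\subsection{Notation}
We write $\NN=\{0,1,\dots\}$ and $D=-i\partial$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$, and $C,c$ are positive constants that may change from line to line. The algebra of differential operators on $\RR^d$ with complex polynomial coefficients is $\WA_d$. The \emph{degree} of $x^\alpha D^\beta$ is $|\alpha|+|\beta|$. A \emph{system} is a matrix over $\WA_d$. In decision problems all coefficients lie in $\QQ(i)$.

For $s>1$, the Gelfand-Shilov space $\SSS^s_s$ consists of the functions with $|\partial^\alpha\varphi(x)|\le C^{|\alpha|+1}\alpha!^se^{-c|x|^{1/s}}$ for some $C,c$. It carries the usual inductive limit topology. A function lies in $\SSS_s^s$ if and only if it and its Fourier transform are $O(e^{-c|x|^{1/s}})$ for some $c$ \cite{CCK}.

Let $X$ be $\SSS$ or $\SSS^s_s$. A system $L$ is \emph{$X$-regular} if $u\in X'$ and $Lu\in X$ imply $u\in X$, all memberships being componentwise. Global regularity is $\SSS$-regularity. These properties are invariant under conjugation by metaplectic operators, which act on symbols by linear symplectic substitutions.

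An operator is \emph{hypoelliptic} in an open set if it preserves singular supports there. It is \emph{locally solvable} at a point if, for some neighbourhood $U$ of it, every $f\in C_c^\infty(U)$ is the image of some $u\in\mathcal D'(U)$.

\subsection{Hermite expansions}\label{herm}
Put $a_j=(x_j+\partial_j)/\sqrt2$ and $N_j=a_j^*a_j$, so that $H=|x|^2-\Delta=2\sum_jN_j+d$. The Hermite functions $h_n$, $n\in\NN^d$, satisfy $N_jh_n=n_jh_n$. In one variable, $a^*h_n=\sqrt{n+1}\,h_{n+1}$ and $ah_n=\sqrt n\,h_{n-1}$. The spaces $\SSS$ and $\SSS'$ correspond to rapidly decreasing and to polynomially bounded Hermite coefficients. Writing an operator $B$ of degree at most $2m$ in terms of $a_j,a_j^*$, we see that for each real $s$
\begin{equation}\label{band}
\|(H+\lambda)^sBu\|\le C\|(H+\lambda)^{s+m}u\|,\qquad\text{uniformly in }\lambda\ge0 .
\end{equation}

If $B$ is symmetric and $m<M$, then $H^M+B$ is an elliptic Shubin operator. It is self-adjoint on the domain of $H^M$ and bounded below, its spectrum is discrete, and its eigenfunctions lie in $\SSS$. If $0$ is not an eigenvalue, it is an isomorphism $H^{s-M}L^2\to H^sL^2$ for all real $s$ \cite{NR1,Sh}. Here $H^sL^2$ is the image of $L^2$ under the power $H^s$.

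We let $\WE_d$ be the $\QQ$-algebra generated by the $a_j^2$, $a_j^{*2}$ and $N_j$. It is closed under adjoints. Its elements are rational combinations of monomials $x^\alpha\partial^\beta$ of even degree.

\subsection{Asymptotic integration}
We recall the Hukuhara-Turrittin theorem.

\begin{theorem}[{\cite[Theorem 19.1]{Wa}}]\label{HT}
Let $G$ be an $r\times r$ polynomial matrix on $\RR$. On each half-line $\pm x\ge1$ the system $u'=Gu$ has a fundamental matrix $F^\pm(x)\diag(e^{q_1^\pm(x)},\dots,e^{q_r^\pm(x)})$. Here $F^\pm$ and $(F^\pm)^{-1}$ have polynomial growth, and the $q^\pm_j$ are polynomials without constant term in a root of $|x|$.
\end{theorem}

The $q_j^\pm$ are the \emph{determining factors}. If $G$ has algebraic coefficients, so do they, and they can be computed from $G$ \cite{Ba}.

\subsection{Conway's iterations}\label{conway}
A finite list $r_1,\dots,r_l$ of positive rationals defines a partial map of the positive integers. It sends $n$ to $r_jn$, where $j$ is the first index for which this is an integer. An orbit \emph{halts} if it reaches a point where the map is undefined.

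\begin{theorem}[\cite{C1,C2}]
From a Turing machine with a given input one can compute such a list and an integer $n_0\geq 1$ whose orbit halts if and only if the machine does.
\end{theorem}

We normalise these data. Choose a prime $p$ that divides no denominator and satisfies $pr_j\ge2$ for all $j$. Replacing every $r_j$ by $pr_j$ multiplies the $i$-th term of an orbit by $p^i$, so it does not affect halting. Let $g$ be the new map, and let $Q$ be the product of $n_0$, $p$ and all numerators and denominators. The domain of $g$ is a union of residue classes modulo $Q$. On each of them $g$ is multiplication by a rational number $\ge2$. Hence
\begin{equation}\label{copies}
g^i\big(n_0(1+Qk)\big)=g^i(n_0)(1+Qk),\qquad i,k\in\NN,
\end{equation}
both sides being defined for the same $i$. All prime factors of $g^i(n_0)$ divide $Q$. Therefore the orbits \eqref{copies} for different $k$ are disjoint.

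\section{Global regularity in one variable}\label{sec3}

\subsection{Reduction to a first order system}
Let $L$ be an $l\times k$ system on $\RR$. We call $L$ \emph{determined} if $ZL=\diag(P_1,\dots,P_k)$ for some system $Z$ and nonzero $P_j\in\WA_1$. Every nonzero scalar operator is determined. Since $\WA_1$ is an Ore domain, linear algebra over its field of fractions shows that $L$ is not determined precisely when $LZ'=0$ for a nonzero column $Z'$ over $\WA_1$.

Let $\MM$ be the left module of rows $\WA_1^k/\WA_1^lL$. Then $L$ is $X$-regular if and only if $\mathrm{Hom}_{\WA_1}(\MM,X'/X)=0$.

\begin{lemma}\label{red}
Let $L$ be determined. After a metaplectic conjugation, $\MM$ is free of finite rank over both $\CC[x]$ and $\CC[\partial]$. Let $\epsilon$ be a column whose entries form a $\CC[x]$-basis, and write $\partial\epsilon=G(x)\epsilon$. Then $L$ is $X$-regular if and only if $\partial-G$ is. For coefficients in $\QQ(i)$, one can decide whether $L$ is determined and compute $G$.
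\end{lemma}

\begin{proof}
Let $m_j$ be the degree of $P_j$. Choose a substitution in $SL_2(\QQ)$ after which the top degree parts of the symbols of all $P_j$ are nonzero on both coordinate axes. Then $P_j$ contains $\partial^{m_j}$ and $x^{m_j}$ with nonzero constant coefficients. So $\MM_0=\bigoplus_j\WA_1/\WA_1P_j$ is free of finite rank over $\CC[x]$, and $\MM$ is a quotient of it.

The $\CC[x]$-torsion of $\MM$ is finite dimensional and stable under $\partial$. It vanishes, because $[\partial,x]=1$ is impossible on a nonzero finite dimensional space. Thus $\MM$ is free over $\CC[x]$, and by symmetry over $\CC[\partial]$. Homomorphisms from $\MM$ to $X'/X$ correspond to solutions of $u'=Gu$ in $X'/X$, which gives the second claim.

For the last claim, search simultaneously for $Z$ and $Z'$ with coefficients in $\QQ(i)$; exactly one search succeeds. The kernel of $\MM_0\to\MM$ is obtained by applying $\partial$ to the rows of $L$ until the $\QQ(i)[x]$-span stops growing. The Smith normal form then gives $\epsilon$ and $G$.
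\end{proof}

\subsection{The criterion}

\begin{theorem}\label{th1}
For a system $L$ on $\RR$ the following statements are equivalent.
\begin{itemize}
\item[$(i)$] $L$ is globally regular.
\item[$(ii)$] $L$ is $\SSS^s_s$-regular for some $s>1$.
\item[$(iii)$] $L$ is $\SSS^s_s$-regular for all sufficiently large $s$.
\item[$(iv)$] $L$ is determined, and no determining factor $q_j^\pm$ of the matrix $G$ from Lemma \ref{red} has identically vanishing real part.
\end{itemize}
In particular, global regularity of systems in one variable is decidable.
\end{theorem}

\begin{proof}
If $LZ'=0$ with $Z'\neq0$, then for all but finitely many $x_0$ the distribution $Z'\delta_{x_0}$ is a nonzero solution supported at a point. So $(i)$--$(iv)$ all fail, and we may assume that $L$ is determined. We work with $\partial-G$ on the positive half-line; the negative one is treated in the same way. Let $y_j$ be the columns of the fundamental matrix from Theorem \ref{HT}, and let $w_j$ be the rows of its inverse.

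Suppose $\re q_j\equiv0$. Then $x^{-C}\le|y_j(x)|\le x^C$ for large $x$. Let $\chi$ be Gevrey of order $s$, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. Then $\chi y_j\in\SSS'\setminus\SSS$, while $(\partial-G)(\chi y_j)=\chi'y_j\in\SSS^s_s$. So each of $(i)$ and $(ii)$ implies $(iv)$.

Assume $(iv)$. Then $\re q_j\sim c_jx^{\kappa_j}$ with $c_j\ne0$ and $\kappa_j>0$, and $\re q_j$ is eventually monotone. Let $\kappa$ be the least exponent occurring on either half-line. Let $X$ be $\SSS$, or $\SSS_s^s$ with $s>1+(1+\deg G)/\kappa$. Suppose $u\in X'$ and $f=u'-Gu\in X$. Then $u$ is smooth, and $u=\sum_jv_jy_j$ with $v_j=w_ju$ and $v_j'=w_jf$.

If $c_j<0$, we integrate from a fixed point and split the integral at $x/2$. For large $x$ this gives
\begin{equation}\label{decay}
|v_j(x)y_j(x)|\le x^C\Big(e^{-cx^\kappa}+\sup_{t\ge x/2}t^C|f(t)|\Big).
\end{equation}

If $c_j>0$, then $w_j=O(e^{-cx^\kappa})$ and $v_j$ has a limit at $+\infty$. We claim that the limit is zero. The row $w_j$ extends to an entire solution of $w'=-wG$. Gronwall's and Cauchy's inequalities on discs of radius $x^{-\deg G}$ give
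$$|w_j^{(n)}(x)|\le C^{n+1}n!\,x^{n\deg G}|w_j(x)|\le C^{n+1}n!^{1+(\deg G)/\kappa}e^{-cx^\kappa}.$$
Take a compactly supported $\psi\in X$ with integral one. The last estimate shows that $\psi(\cdot-\rho)w_j\to0$ in $X$ as $\rho\to\infty$. Pairing with $u$, we get $\int\psi(x-\rho)v_j(x)\,dx\to0$, which proves the claim. Thus $v_j(x)=-\int_x^\infty w_jf$, and \eqref{decay} holds again.

For $X=\SSS$, the bound \eqref{decay} shows that $u$ decreases rapidly. So do its derivatives, by the equation. This proves $(i)$.

For $X=\SSS_s^s$ we obtain $u=O(e^{-c|x|^{1/s}})$. Every element of $\MM$ is a $\CC[x]$-combination of the basis. Hence every value of a homomorphism $\MM\to X'/X$ is represented by functions with this decay. The Fourier conjugate of $L$ is also globally regular, and its module is free over $\CC[x]$ by Lemma \ref{red}. So it satisfies $(iv)$, and for large $s$ the Fourier transforms of these functions have the same decay. By \cite{CCK} the functions lie in $X$. This proves $(iii)$, which implies $(ii)$.

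Finally, $(iv)$ is decidable by Lemma \ref{red} and \cite{Ba}.
\end{proof}

The next example shows that $(i)$ does not imply $(ii)$ in two variables. It combines a dilation with the well-known decay of the complex Airy semigroup.

\begin{example}\label{ex}
Let $P=x\partial_x+\partial_y+y^2$ and
$$S_tf(x,y)=e^{-t(y-t/2)^2-t^3/12}f(e^{-t}x,y-t),\qquad t\ge0.$$
Direct differentiation gives $\partial_tS_tf=-PS_tf=-S_tPf$. Each Schwartz seminorm of $S_tf$ is at most $Ce^{Ct-t^3/12}$ times a seminorm of $f$. So $\int_0^\infty S_t\,dt$ is a continuous inverse of $P$ on $\SSS$. The transpose $-x\partial_x-\partial_y+y^2-1$ is inverted in the same way, with the flow reversed. Hence $P$ is bijective on both $\SSS$ and $\SSS'$, and it is globally regular.

Now let $f=e^{-x^2-y^2}$ and $u=P^{-1}f$. For $y\geq1$, integration over $y-1\le t\le y$ gives $u(e^y,y)\ge ce^{-y^3/3}$. Thus $f$ belongs to every $\SSS_s^s$ and $u$ belongs to none.
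\end{example}

\section{Realisation of affine maps. Global regularity in two variables}\label{sec4}

\subsection{Realisable operators}
In one variable, put
$$V=a^{*2}(N+1)^{-1},\qquad W=(N+2)^{-1}a^2,\qquad \eta_{2k+\varepsilon}=V^kh_\varepsilon\quad(k\in\NN,\ \varepsilon=0,1).$$
Since $Vh_n=\sqrt{(n+2)/(n+1)}\,h_{n+2}$, we have $\eta_n=\gamma_nh_n$ with $1\le\gamma_n\le\sqrt{n+1}$. In this basis $V$ and $W$ are exact shifts:
$$V\eta_n=\eta_{n+2},\qquad W\eta_{n+2}=\eta_n,\qquad W\eta_0=W\eta_1=0 .$$

On $\RR^2$ we write $V_j,W_j$ for these operators in the variable $x_j$. For $n\in\NN^2$ let $\eta_n=\eta_{n_1}\otimes\eta_{n_2}$ and $\langle n\rangle=1+n_1+n_2$. For $u=\sum u_n\eta_n$ set
$$|u|_s=\sum_n|u_n|\langle n\rangle^s,\qquad s\in\RR .$$
As $H\eta_n=2\langle n\rangle\eta_n$, we have
\begin{equation}\label{norms}
\|H^su\|\le C|u|_{s+1},\qquad |u|_s\le C\|H^{s+2}u\| .
\end{equation}
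In particular, $\SSS$ is the intersection and $\SSS'$ the union of the corresponding Banach spaces.

An operator $R$ has \emph{order at most $r$} if $|Ru|_s\le C_s|u|_{s+r}$ for all $s$. It suffices to check this on the $\eta_n$. Operators of finite order act on both $\SSS$ and $\SSS'$. The generators of $\WE_2$ have order at most one.

\begin{definition}
A matrix $R$ of operators on $\SSS'(\RR^2)$ is \emph{realisable} if $R=\sC\sA^{-1}\sB$, where $\sA,\sB,\sC$ are matrices over $\WE_2$ and $\sA$ is square with an inverse of finite order. A \emph{realisation} consists of these three matrices and a bound for the order of $\sA^{-1}$. The associated system is
$$L_R=\begin{pmatrix}\sA&-\sB\\ \sC&0\end{pmatrix}.$$
\end{definition}

The system $L_R$ is square if $R$ is, and
\begin{equation}\label{schur}
L_R(v,u)=(f,f')\iff v=\sA^{-1}(\sB u+f)\ \text{ and }\ Ru=f'-\sC\sA^{-1}f .
\end{equation}
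It follows that $L_R$ is globally regular if and only if $R$ is. Also, their kernels in $\SSS$ are isomorphic.

\begin{lemma}\label{closure}
Matrices over $\WE_2$ are realisable. So are sums, products and block matrices of realisable operators. If a square realisable $R$ has an inverse of order at most $r$, then $R^{-1}$ is realisable. In each case a realisation can be computed from the given data.
\end{lemma}

\begin{proof}
For a matrix over $\WE_2$ take $\sA=\sB=1$. For a sum take $\sA=\diag(\sA_1,\sA_2)$. For a product use
$$\sC_1\sA_1^{-1}\sB_1\sC_2\sA_2^{-1}\sB_2=\begin{pmatrix}\sC_1&0\end{pmatrix}\begin{pmatrix}\sA_1&-\sB_1\sC_2\\0&\sA_2\end{pmatrix}^{-1}\begin{pmatrix}0\\ \sB_2\end{pmatrix}.$$
Block matrices are sums of products with constant matrices. If $R$ has an inverse of finite order, then so does $L_R$ by \eqref{schur}, and $R^{-1}$ is the lower right block of $L_R^{-1}$. These formulae also bound the orders.
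\end{proof}

\subsection{Affine maps of Hermite indices}
Put $e_k=\eta_{(2k,0)}$ for $k\in\NN$. In this subsection and in Section \ref{sec5}, an operator specified on some of the $e_k$ is understood to vanish on all other $\eta_n$.

\begin{lemma}\label{affine}
Let $p,q\ge1$ and $b,b'\ge0$ be integers. The operator $e_{qk+b}\mapsto e_{pk+b'}$, $k\in\NN$, has a computable realisation.
\end{lemma}

\begin{proof}
By Lemma \ref{closure}, $V_j$ and $W_j$ are realisable. So is $\Pi_j=(1-N_j)(1-V_jW_j)$, which is the projection onto the $\eta_n$ with $n_j=0$.

Let $U$ be $V_1^pW_2$ or $W_1^qV_2$. The sum $\sum_{i\ge0}U^i\eta_n$ has at most $\langle n\rangle$ nonzero terms. Each is an $\eta_{n'}$ with $\langle n\rangle/q\le\langle n'\rangle\le p\langle n\rangle$. Hence $1-U$ has an inverse of order at most one, and the operators
$$\Psi_q=\Pi_1(1-W_1^qV_2)^{-1}\Pi_2,\qquad \Phi_p=\Pi_2(1-V_1^pW_2)^{-1}\Pi_1$$
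are realisable. The first sends $e_{qk}$ to $\eta_{(0,2k)}$, and the second sends $\eta_{(0,2k)}$ to $e_{pk}$. Both annihilate all other basis vectors. The required operator is $V_1^{b'}\Phi_p\Psi_qW_1^b$.
\end{proof}

Fix a Turing machine with input, and let $g,n_0,Q$ be as in Subsection \ref{conway}. Define
\begin{align*}
Te_n&=e_{g(n)}\quad(n\in\mathrm{dom}\,g),& Se_n&=e_n\quad(n\ge1,\ n\notin\mathrm{dom}\,g),\\
Je_k&=e_{n_0(1+Qk)}\quad(k\in\NN),& \Pi e_k&=e_k\quad(k\in\NN).
\end{align*}
Splitting into residue classes modulo $Q$, we see that each of these is a finite sum of operators from Lemma \ref{affine}. So all four have computable realisations.

\begin{proposition}\label{glob}
One can compute a square system over $\WE_2$ that is globally regular if and only if the machine halts.
\end{proposition}

\begin{proof}
Let $T_1=T(N_1+1)^{-1}$, so that $T_1e_n=(2n+1)^{-1}e_{g(n)}$. Since $2^in\le g^i(n)\le C^in$ whenever $g^i(n)$ is defined,
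$$|T_1^je_n|_s\le2^{-j(j-1)/2}C^{j|s|}|e_n|_s .$$
The Neumann series therefore gives an inverse of $1-T_1$ of order at most zero. By Lemma \ref{closure},
$$F=S(1-T_1)^{-1}J+1-\Pi$$
has a computable realisation. We show that $L_F$ is the required system.

If the machine does not halt, none of the orbits \eqref{copies} halts, and $Fe_k=0$ for all $k$. So $F$ annihilates $\sum_ke_k\in\SSS'\setminus\SSS$.

If the orbit of $n_0$ halts at $n_*=g^h(n_0)$, then \eqref{copies} gives
$$Fe_k=\mu_ke_{n_*(1+Qk)},\qquad \mu_k=\prod_{i<h}\big(2g^i(n_0)(1+Qk)+1\big)^{-1}\ge c(1+k)^{-h}.$$
On the other basis vectors $F$ is the identity. Hence $u\in\SSS'$ and $Fu\in\SSS$ imply $u\in\SSS$.
\end{proof}

\subsection{Scalar operators and first order systems}
One additional variable turns a system into a scalar operator. Let $L=(L_{jk})_{0\le j,k<K}$ be a matrix over $\WE_d$, and let $a,N$ act in the variable $x_{d+1}$. Put
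$$\omega(n)=\prod_{0\le j<K}(n-2j),\qquad \pi(n)=\prod_{0<j<K}\Big(1-\frac n{2j}\Big),\qquad \widehat L=\sum_{j,k}L_{jk}\,a^{*2j}\pi(N)a^{2k}\in\WE_{d+1}.$$

\begin{lemma}\label{scalar}
Let $r$ be an integer with $2r-2\ge\deg\widehat L$.
\begin{itemize}
\item[$(i)$] $\widehat L+\omega(N)H^r$ is globally regular on $\RR^{d+1}$ if and only if $L$ is globally regular on $\RR^d$.
\item[$(ii)$] Let $B=\widehat L^*\widehat L+\omega(N)^2$. If $\|Lu\|\ge c\|u\|$ on $\SSS$, then $B\ge c'>0$ on $\SSS$. If the kernel of $L$ in $\SSS$ is infinite dimensional, so is that of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E_{jk}=a^{*2j}\pi(N)a^{2k}$. For $0\le l<K$ we have $E_{jk}h_{2l}=\delta_{kl}\sqrt{(2j)!(2k)!}\,h_{2j}$. Thus the span of $h_0,h_2,\dots,h_{2K-2}$ is invariant under $E_{jk}$ and under $E_{jk}^*=E_{kj}$. So $\widehat L$ commutes with the orthogonal projection $\Omega$ onto $\ker\omega(N)$.

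On the range of $\Omega$, the operator $\widehat L$ acts as $\Gamma L\Gamma$ with $\Gamma=\diag\big(\sqrt{(2j)!}\big)$. On the kernel of $\Omega$ we have $|\omega(N)|\ge1$. This proves $(ii)$.

For $(i)$ it remains to consider $u\in\SSS'$ with $\Omega u=0$ and $\widehat Lu+\omega(N)H^ru\in\SSS$. If $H^su\in L^2$, then $H^{s-r+1}\widehat Lu\in L^2$ by \eqref{band}, and therefore $H^{s+1}u\in L^2$. Iterating, we get $u\in\SSS$.
\end{proof}

\begin{theorem}\label{th2}
Global regularity is undecidable
\begin{itemize}
\item[$(i)$] for the systems \eqref{pencil} on $\RR^2$ with square integer matrices;
\item[$(ii)$] for scalar operators on $\RR^d$ with rational polynomial coefficients, for each $d\ge3$.
\end{itemize}
In both cases one can compute, from a Turing machine with input, an operator that is globally regular if and only if the machine halts.
\end{theorem}

\begin{proof}
Part $(ii)$ follows from Proposition \ref{glob} and Lemma \ref{scalar} $(i)$, applied $d-2$ times.

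For $(i)$ we apply Higman's linearisation \cite{Hi} to the system of Proposition \ref{glob}. Suppose an equation contains a term $PP'u_j$, where $P,P'$ are monomials of positive degree. Replace this term by $Pu'$ with a new unknown $u'$, and add the row $u'-P'u_j$. The new system is square, and it is globally regular if and only if the old one is. After finitely many steps all entries have degree at most one. It remains to clear denominators.
\end{proof}

\begin{remark}\label{h10}
In high dimension the device of \cite{DL} gives a complementary statement. No algorithm decides whether an integer polynomial $p$ has a zero in $\NN^9$ \cite{Jo}. Consider $p(N_1,\dots,N_9)$ on $\RR^{10}$, and let $X$ be $\SSS$ or any $\SSS^s_s$. If $p(n)=0$, then $h_n\otimes\delta$ is a null solution. Otherwise $|p|\ge1$ on $\NN^9$, and the operator is $X$-regular by the Hermite description of $X$ \cite{La}. So Gelfand-Shilov regularity is undecidable as well. Here regularity corresponds to a search that never ends, while in Theorem \ref{th2} it corresponds to one that does. Hence in ten variables neither the globally regular operators nor the remaining ones form a recursively enumerable set.
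\end{remark}

\section{Hypoellipticity and local solvability}\label{sec5}

For $B=\sum c_{\alpha\beta}x^\alpha D^\beta$ containing only monomials of even degree, and real $\tau\ne0$, put
$$B_\tau=\sum c_{\alpha\beta}\,\tau^{(|\alpha|-|\beta|)/2}x^\alpha D^\beta .$$
The map $B\mapsto B_\tau$ preserves products and adjoints, because $\WA_d$ is graded by $|\alpha|-|\beta|$. We write $B_\pm$ for $B_{\pm1}$. Thus $B_+=B$ and $(N_j)_-=-N_j-1$. With the unitary dilation $U_\tau u(x)=|\tau|^{d/4}u(|\tau|^{1/2}x)$ we have
\begin{equation}\label{dil}
B_\tau=U_\tau B_\pm U_\tau^{-1},\qquad \pm=\mathrm{sgn}\,\tau .
\end{equation}

We first encode the halting problem in a non-negative operator. The loss in Proposition \ref{glob} depends on the halting time, whereas we now need a loss that is known in advance. So we use the undamped operator $T$.

\begin{proposition}\label{pos}
Let $d\ge3$. From a Turing machine with input one can compute a symmetric $B\in\WE_d$ with $B\ge0$ and $B_-\ge1$ on $\SSS$, such that
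\begin{itemize}
\item[$(a)$] if the machine does not halt, then $B\ge c>0$ on $\SSS$;
\item[$(b)$] if it halts, then the kernel of $B$ in $\SSS$ is infinite dimensional.
\end{itemize}
\end{proposition}

\begin{proof}
On $\RR^2$ consider the realisable operator
$$R(u,y)=\big((1-T)u-Jy,\ (1-\Pi)y\big).$$
If the machine halts, then $\sum_iT^iJe_k$ is a finite sum, and $(\sum_iT^iJe_k,\,e_k)$ lies in the kernel of $R$ for every $k$.

Suppose that it does not halt. Let $u,y\in\SSS$ and $f=(1-T)u-Jy$, and write $u(n),y(n),f(n)$ for the coefficients of $e_n$. Let $O_k$ be the set of positive integers whose orbit meets that of $n_0(1+Qk)$. By \eqref{copies} these sets are disjoint and contained in the domain of $g$. Moreover $g^{-1}(O_k)=O_k$. So the coefficients of $(1-T)u$ sum to zero over $O_k$, which gives
$$y(k)=-\sum_{n\in O_k}f(n),\qquad\text{and hence}\qquad|\Pi y|_0\le|f|_0 .$$
Since $g(n)>n$, induction on $n$ shows that $u(n)$ is the sum of the coefficients of $f+Jy$ over all indices whose orbit passes through $n$. Thus $|u(n)|\le2|f|_0$. Also $(1-\Pi)u=(1-\Pi)f$. Altogether,
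$$|u|_{-2}+|y|_{-2}\le C|R(u,y)|_0 .$$

By \eqref{schur}, there is an integer $r$, computable from the realisation of $R$, such that this estimate implies $|z|_{-r}\le C|L_Rz|_r$ for $z\in\SSS$. Put $L=H^{r+2}L_RH^{r+1}$. By \eqref{norms}, $\|z\|\le C\|Lz\|$ on $\SSS$ if the machine does not halt. If it halts, $L$ has an infinite dimensional kernel in $\SSS$.

Lemma \ref{scalar} $(ii)$ now gives $B=\widehat L^*\widehat L+\omega(N_3)^2\in\WE_3$ with properties $(a)$ and $(b)$. Furthermore $B_-\ge\omega(-N_3-1)^2\ge1$. For $d>3$, add $N_4^2+\dots+N_d^2$.
\end{proof}

Fix this $B$ and an integer $m\ge1$ with $\deg B\le2m$, and let $M=6m$. On $\RR^d_x\times\RR_t$ define
\begin{equation}\label{LK}
\LL=(|D_x|^2+|x|^2D_t^2)^M+D_t^{M+4}B_{D_t}-D_t^{M+2},\qquad \KK=D_t^{2m}B_{D_t}.
\end{equation}
No negative powers of $D_t$ remain, so these are formally self-adjoint differential operators with polynomial coefficients. The last two terms of $\LL$ have order at most $M+4+m<2M$. Hence $\LL$ has the form \eqref{grushin}. By \eqref{dil}, the Fourier transform in $t$ turns $\LL$ into
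\begin{equation}\label{model}
\LL(\tau)=\tau^MU_\tau A(\tau)U_\tau^{-1},\qquad A(\tau)=H^M+\tau^4B_\pm-\tau^2 .
\end{equation}

\begin{lemma}\label{resolvent}
Suppose that the machine does not halt. Let $\nu\geq M$ be an integer and $\HH=H^\nu L^2$. There are $\tau_0$ and $\mu$ such that $\LL(\tau)$ is bijective on $\SSS'$ for $|\tau|\ge\tau_0$, and
\begin{equation}\label{symb}
\|\partial_\tau^k\LL(\tau)^{-1}\|_{\HH\to\HH}\le C_k|\tau|^{\mu-k/5},\qquad k\in\NN,\ |\tau|\ge\tau_0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $B_\pm\ge c$, we have $A=A(\tau)\ge c\tau^4/2$ for large $|\tau|$. So $A$ is invertible by Subsection \ref{herm}, and $\|A^{-1}\|\le C\tau^{-4}$. Put
$$\lambda=|\tau|^{4/(5m)},\qquad \Lambda=H+\lambda,\qquad\text{so that}\qquad\lambda^{M-m}=\tau^4,\quad\lambda^m=|\tau|^{4/5}.$$
For $s\ge0$ and $u\in\SSS$, the bound \eqref{band} and Young's inequality give
\begin{align*}
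\|\Lambda^{s+M}u\|&\le C\|\Lambda^sH^Mu\|+C\lambda^M\|\Lambda^su\|\le C\|\Lambda^sAu\|+C\lambda^{M-m}\|\Lambda^{s+m}u\|\\
&\le C\|\Lambda^sAu\|+\tfrac12\|\Lambda^{s+M}u\|+C\lambda^{s+M}\|u\| .
\end{align*}
Moreover $\lambda^{s+M}\|u\|\le C\lambda^{s+m}\|Au\|\le C\lambda^m\|\Lambda^sAu\|$. Therefore
\begin{equation}\label{inv}
\|\Lambda^{s+M}A^{-1}\Lambda^{-s}\|\le C_s|\tau|^{4/5}.
\end{equation}
Taking adjoints, we obtain \eqref{inv} for $s\le-M$ as well, in particular for $s=-\nu$.

Differentiating $j$ times in $\tau$ multiplies each monomial of $\LL(\tau)$ by a constant times $\tau^{-j}$. Hence
$$U_\tau^{-1}\partial_\tau^j\LL(\tau)U_\tau=\tau^{M-j}(P_1+\tau^4P_2+\tau^2P_3),$$
where $P_1,P_2,P_3$ depend only on $j$ and $\mathrm{sgn}\,\tau$ and have degrees at most $2M$, $2m$, $0$. Consider the norm $\|\Lambda^{-\nu}U_\tau^{-1}\cdot\|$. By \eqref{band}, \eqref{inv} and $\tau^4\le\Lambda^{M-m}$, the operator $\partial_\tau^j\LL(\tau)\,\LL(\tau)^{-1}$ has norm at most $C_j|\tau|^{4/5-j}\le C_j|\tau|^{-j/5}$ for $j\ge1$.

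Now $\partial_\tau^k\LL(\tau)^{-1}$ is a linear combination of terms consisting of $\LL(\tau)^{-1}$ times a product of such operators, whose indices $j$ add up to $k$. This proves \eqref{symb} in the $\tau$-dependent norm. That norm is equivalent to the norm of $\HH$ up to a power of $|\tau|$ which depends on $\nu$ but not on $k$. The lemma follows.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{th3}
Let $d\ge3$, and let $\LL$ and $\KK$ be the operators \eqref{LK}.
\begin{itemize}
\item[$(i)$] If the machine does not halt, then $\LL$ is hypoelliptic in $\RR^{d+1}$ and $\KK$ is locally solvable at every point.
\item[$(ii)$] If the machine halts, then $\LL$ is not hypoelliptic in any neighbourhood of the origin and $\KK$ is not locally solvable at the origin.
\end{itemize}
Consequently, in every dimension $\geq4$, hypoellipticity and local solvability of scalar differential operators with polynomial coefficients over $\QQ(i)$ are undecidable.
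\end{theorem}

\begin{proof}
$(i)$ Let $\LL u$ be smooth in an open set $U$. The principal symbol of $\LL$ is $(|\xi|^2+|x|^2\tau^2)^M$, so over $U$
\begin{equation}\label{wf}
WF(u)\subset\{x=0,\ \xi=0\}.
\end{equation}
Let $(0,t_0)\in U$. Choose $\chi_1(x)\chi_2(t)\in C_c^\infty(U)$ with $\chi_1=1$ near $0$ and $\chi_2=1$ on an open interval $I\ni t_0$. Put $v=\chi_1\chi_2u$ and $f=\LL v$. Since $u$ is smooth for $x\ne0$, the distribution $f$ is smooth on $\RR^d\times I$.

For large $\nu$, both $v$ and $f$ are compactly supported distributions in $t$ with values in $\HH=H^\nu L^2$. Let $\theta\in C_c^\infty(\RR)$ equal $1$ near $[-\tau_0,\tau_0]$. By Lemma \ref{resolvent},
$$v=\theta(D_t)v+E*f,\qquad \widehat E(\tau)=(1-\theta(\tau))\LL(\tau)^{-1}.$$
By \eqref{symb}, $t^kE(t)$ has arbitrarily many continuous derivatives when $k$ is large. So $E$ is smooth for $t\ne0$, with values in the bounded operators on $\HH$. It follows that $v\in C^\infty(I;\HH)$.

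Hence, for $\chi\in C_c^\infty(I)$, the full Fourier transform of $\chi(t)v$ is $O\big((1+|\xi|)^{2\nu}(1+|\tau|)^{-k}\big)$ for every $k$. So $WF(u)$ contains no covector with $\tau\ne0$ over $(0,t_0)$. Together with \eqref{wf}, this shows that $u$ is smooth in $U$.

Next let $U$ be bounded and $u\in C_c^\infty(U)$. By \eqref{dil}, Plancherel's theorem and Poincar\'e's inequality,
$$(\KK u,u)\ge c\|D_t^mu\|^2\ge c'\|u\|^2 .$$
Thus $\|u\|\le C\|\KK^*u\|$. The Hahn-Banach theorem then solves $\KK u=f$ in $L^2(U)$ for every $f\in L^2(U)$.

$(ii)$ For $\tau>0$ let $\lambda_1(\tau)\le\lambda_2(\tau)\le\dots$ be the eigenvalues of $A(\tau)$. They are continuous in $\tau$, by the min-max principle. Given $\tau_1>0$, choose $j$ with $\lambda_j(\tau_1)>0$. On a fixed $j$-dimensional subspace of $\ker B\cap\SSS$, the form of $A(\tau)$ is that of $H^M-\tau^2$, which is negative for large $\tau$. So $\lambda_j$ vanishes at some $\tau>\tau_1$.

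We thus have arbitrarily large $\tau$ and $\phi_\tau\in\SSS$ with $\|\phi_\tau\|=1$ and $A(\tau)\phi_\tau=0$. By \eqref{model}, $u_\tau=e^{i\tau t}U_\tau\phi_\tau$ satisfies $\LL u_\tau=0$. Since $B\ge0$, we have $(H^M\phi_\tau,\phi_\tau)\le\tau^2$. Therefore
$$\big\||x|U_\tau\phi_\tau\big\|^2\le\tau^{-1}(H\phi_\tau,\phi_\tau)\le\tau^{2/M-1}\to0 .$$
So the $L^2$ norms of $u_\tau$ on any fixed bounded neighbourhood of the origin stay between two positive constants.

Suppose $\LL$ is hypoelliptic in such a neighbourhood $U$, and let $U'\Subset U$ be a smaller one. The closed graph theorem gives $\|D_tu\|_{L^2(U')}\le C\|u\|_{L^2(U)}$ for all null solutions $u\in L^2(U)$. This fails for $u_\tau$ when $\tau$ is large.

For $\KK$ we use a standard scaling argument (cf.\ \cite{CR}). Take nonzero $\phi\in\ker B\cap\SSS$ and $\theta\in C_c^\infty(0,\infty)$, and put
$$v(x,t)=\int e^{i\tau t}\phi(\sqrt\tau\,x)\theta(\tau)\,d\tau,\qquad v_\rho(x,t)=v(\rho x,\rho^2t).$$
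Then $v$ is a nonzero Schwartz function, and $\KK v_\rho=0$ by \eqref{dil}. If $\KK$ were locally solvable at the origin, H\"ormander's inequality \cite[Lemma 6.1.2]{H2} would give a neighbourhood $U$ of the origin and constants $C,k$ with
$$|(f,w)|\le C\|f\|_{C^k}\|\KK^*w\|_{C^k},\qquad f,w\in C_c^\infty(U).$$
Take $f=w=\chi v_\rho$, where $\chi\in C_c^\infty(U)$ equals $1$ near the origin. As $\rho\to\infty$, the left side is at least $c\rho^{-d-2}$. The right side decreases faster than every power of $\rho$, because $\KK^*w=[\KK,\chi]v_\rho$. This contradiction proves $(ii)$.

The operators \eqref{LK} are computed from the machine, so an algorithm for either property would solve the halting problem.
\end{proof}

\begin{remark}
The linearisation in the proof of Theorem \ref{th2} also preserves hypoellipticity and local solvability. So both are undecidable for square first order systems $A_0+\sum_jA_jx_j+\sum_jA_j'\partial_j$ on $\RR^4$ with constant matrices.

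Theorem \ref{th3} may also be applied to a machine that searches for a contradiction in ZFC. This yields a specific operator \eqref{grushin} which is hypoelliptic if and only if ZFC is consistent. By G\"odel's second theorem, if this operator is hypoelliptic, then ZFC cannot prove it.
\end{remark}

\end{document}
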